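\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obsv}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}

\title{On the convergence of corner expansions\\ for Stokes flow at every angle}
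\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When Stokes flow in a polygon is represented by a double layer potential, the density is singular at the corners. Rachh and Serkh proved that, outside an unspecified countable set of angles, finitely many complex powers of the distance to the corner satisfy the integral equation on a wedge to any prescribed order. In this paper, we show that their statement fails at exactly one angle in each symmetry class, and that a single logarithmic term repairs it there. We then pass from solutions of finite order to the solution itself. For every angle and all analytic data, the density is the sum of a geometrically convergent series, whose radius of convergence on the wedge we determine. Logarithms occur precisely at an explicit set of angles. For polynomial data we give the coefficients in closed form, and show that the solutions of finite order converge when the exponents are taken in order of real part, but diverge in the original ordering. The proofs reduce the $2\times2$ Mellin symbol to a scalar function on the punctured plane.
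\end{abstract}

\noindent\textbf{\textit{Keywords:}} Integral equations, Stokes flow, Corners, Mellin transform, Wiener--Hopf factorization

\section{Introduction}

The double layer potential reduces the velocity boundary value problem for Stokes flow to an integral equation of the second kind. On a polygon, the solution of this equation is singular at the vertices. If the singular functions are known, a corner can be discretized with a small number of specially chosen nodes. To justify such a discretization, one needs to know that the singular functions represent the solution on an interval of fixed length, and how many of them are required.

For the differential equation, the corner exponents go back to Dean and Montagnon~\cite{DM}, Williams~\cite{Wil} and Moffatt~\cite{Mof}. Gregory~\cite{Gre} studied the convergence of the biharmonic eigenfunction series under homogeneous boundary conditions, and convergent corner expansions for the Laplacian appear in~\cite{CDDM}. For integral equations, the Mellin transform gives asymptotic expansions of each finite order~\cite{Kon,CS}; the Stokes symbol on an infinite sector is studied in~\cite{MOT}. Serkh and Rokhlin~\cite{SR} represented the Laplace density by explicit powers, and Serkh~\cite{Ser} extended this to all angles by admitting logarithms.

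The Stokes case is due to Rachh and Serkh~\cite{RS}. On a wedge of angle $\pi\theta$ they select $2N+2$ basis functions, and form the matrix $\bB(\theta)$ which maps their coefficients to the Taylor coefficients of the data. Analytic continuation from $\theta=1$ shows that $\bB(\theta)$ is invertible outside a countable set. Their main result~\cite[Theorems 36 and 43]{RS} is that, for the remaining angles, polynomial data of degree $N$ can be matched with error $O(t^{N+1})$, where $t$ is the distance to the corner. The exceptional angles are not identified, and the theorems do not compare the approximate density with the true one. Results of the same type have since been obtained for triple junctions~\cite{HR}, for elastostatics~\cite{XL}, again outside a countable set of angles, and for Laplace's equation on dihedral wedges~\cite{HLXZ}.

In this paper, we prove the following for the Stokes equation.
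\begin{enumerate}
\item The conclusion of~\cite[Theorem 36]{RS} holds for every $\theta\in(0,2)$ except the solution $\theta_*\approx1.4303$ of $\tan\pi\theta=\pi\theta$. There it fails for every choice of integrable powers, and holds once a term containing $t\log t$ is admitted. For the particular exponents of~\cite{RS}, we identify the angles at which $\bB(\theta)$ is singular; for each $N$ there are finitely many (Theorems~\ref{thm:finite} and~\ref{thm:exceptional}).
\item At every angle, the true density on a wedge or polygon is the sum of a convergent series near the corner if and only if the data are analytic there on each side. The error decays geometrically, uniformly for $\delta\le\theta\le2-\delta$, and on the wedge the radius of convergence is sharp (Theorems~\ref{thm:series}, \ref{thm:radius} and~\ref{thm:polygon}).
\item For polynomial data on the wedge, the coefficients have a closed form. The solutions of finite order converge to the true density when the exponents are ordered by real part, whereas those of~\cite{RS} are unbounded in $L^2$ (Theorems~\ref{thm:closed} and~\ref{thm:limit}).
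\end{enumerate}

The key observation is that the Mellin symbol belongs to the commutative class of Khrapkov and Daniele~\cite{Khr,Dan}. It is a known device to convert such a matrix into a scalar function on a double cover of the plane~\cite{Moi}. Here the cover has genus zero, and the invertibility of $\bB(\theta)$ becomes a count of the zeros of a polynomial. The angle $\pi\theta_*$ is the classical critical angle for corner flows~\cite{MD}. The dependence of a limit on the way in which two families of modes are truncated is known in waveguide theory as relative convergence~\cite{Mit}.

Section~\ref{sec:prelim} recalls the integral equation and its symbol. Section~\ref{sec:app} contains the scalar reduction and the properties of the exponents. The principal results are proved in Section~\ref{sec:inteq}, and Section~\ref{sec:concl} discusses their scope. The more technical proofs are collected in Appendices~\ref{app:A} and~\ref{app:B}.

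\section{Preliminaries}\label{sec:prelim}

We write $z=x+iy$. The letters $C$ and $c$ denote positive constants, which may depend on $\theta$ unless stated otherwise, and $a\asymp b$ means $cb\le a\le Cb$. Results of~\cite{RS} are numbered as in the arXiv version.

\subsection{Integral equations on the wedge}

On a boundary $\Gamma$ with outward normal $\boldsymbol\nu$, the double layer density $\bmu$ for the boundary velocity $\bh$ satisfies
\begin{equation}\label{eq:bie}
-\frac12\bmu(\bx)-\frac1\pi\int_\Gamma\frac{(\by-\bx)\cdot\boldsymbol\nu(\by)}{|\by-\bx|^4}\,(\by-\bx)(\by-\bx)^T\bmu(\by)\,dS_{\by}=\bh(\bx).
\end{equation}
Suppose that $\Gamma$ is a wedge with unit sides and angle $\pi\theta$, $0<\theta<2$, and put
\[
S=\sin\pi\theta,\qquad \beta=\pi(1-\theta),\qquad \omega_1=\pi+\beta,\qquad \omega_2=\pi-\beta=\pi\theta .
\]
Split the tangential and normal components of $\bmu$ and $\bh$ into odd and even parts about the corner. By~\cite[Theorem 14]{RS}, equation~\eqref{eq:bie} decouples into
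\begin{equation}\label{eq:pm}
-\frac12\bmu(t)\pm\int_0^1\bK(s,t)\bmu(s)\,ds=\bh(t),\qquad 0<t<1,
\end{equation}
where
\[
\bK(s,t)=\frac{tS}{\pi(s^2+t^2-2st\cos\pi\theta)^2}
\begin{bmatrix}t-s\cos\pi\theta\\ sS\end{bmatrix}
\begin{bmatrix}s-t\cos\pi\theta& tS\end{bmatrix}.
\]
The plus sign is the tangential odd, normal even case, and the minus sign is the tangential even, normal odd case. Until Section~\ref{sec:polygon} we take the plus sign and denote the left side of~\eqref{eq:pm} by $\cL\bmu$. The kernel vanishes when $\theta=1$, so we assume that $\theta\ne1$. Note that
\begin{equation}\label{eq:kbound}
\|\bK(s,t)\|\le Ct/(s+t)^2 .
\end{equation}

\begin{obsv}\label{obs:far}
Place the corner at the origin, and let $\bx$ be the point at distance $t$ along one side. Then $|\by-\bx|^2$ is a quadratic in $t$ whose zeros both have modulus $|\by|$. Hence an integrable density on the part of the boundary with $|\by|\ge r$ contributes to~\eqref{eq:bie} a function which is holomorphic in $|t|<r$.
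\end{obsv}

\subsection{The Mellin symbol}

Define
\begin{gather*}
\bJ(z)=\begin{bmatrix}-\cos\pi\theta&(1-z)S\\(1+z)S&\cos\pi\theta\end{bmatrix},\\
\bM(z)=(Sz\cos\beta z-\sin\pi z)\,\bI+\sin(\beta z)\,\bJ(z),\qquad
\bA(z)=\frac{\bM(z)}{2\sin\pi z}.
\end{gather*}
The matrix $\bA$ is that of~\cite{RS}, with its entries regrouped. It is regular at $z=0$. With an absolute constant $C$,
\begin{equation}\label{eq:decay}
\|\bA(z)+\tfrac12\bI\|\le C(1+|z|)\,e^{|\beta y|}/|\sin\pi z| ,
\end{equation}
so $\bA\to-\frac12\bI$ exponentially as $|y|\to\infty$ in any vertical strip. We use the following result, which is~\cite[Theorem 22]{RS} in the present notation.

\begin{lem}\label{lem:RS}
Suppose that $\bv\in\C^2$, that $\re z>-1$, and that $z$ is not an integer. Then, for $0<t<1$,
\[
\cL[\bv t^z]=\bA(z)\bv\,t^z+\sum_{n=1}^\infty\frac{(-1)^n}{2\pi}\,\frac{\bM(n)\bv}{n-z}\,t^n .
\]
\end{lem}

Functions on $(0,1)$ are extended by zero to $(0,\infty)$. The Mellin transform is $\hat\bg(z)=\int_0^\infty\bg(t)t^{-z-1}dt$, and Plancherel's identity reads
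\[
\int|\hat\bg(x+iy)|^2dy=2\pi\int_0^\infty|\bg(t)|^2t^{-2x-1}dt .
\]
By the Paley--Wiener theorem, a function which is holomorphic and $O(1/z)$ in $\re z\le-\frac12$ (respectively $\re z\ge-\frac12$) is the transform of an $L^2$ function supported in $(0,1)$ (respectively $(1,\infty)$).

Letting $t\to0$ in Lemma~\ref{lem:RS} and rescaling gives $\int_0^\infty\bK(s,t)s^zds=(\bA(z)+\frac12\bI)t^z$ for $|\re z|<1$. On lines in this strip, the operator
\[
\cL_\infty\bmu=-\frac12\bmu+\int_0^\infty\bK(s,\cdot)\bmu(s)\,ds
\]
therefore acts as multiplication of $\hat\bmu$ by $\bA$. The operator $\cL$ is its compression to $(0,1)$.

The transform of $t^{z_0}$ on $(0,1)$ is $1/(z_0-z)$. Hence Lemma~\ref{lem:RS} can be written as
\begin{equation}\label{eq:res}
\cL\bmu(t)=-\sum_{\re z>-1}\Res_z\big[\bA(z)\hat\bmu(z)t^z\big].
\end{equation}
By continuity and differentiation in the exponent, \eqref{eq:res} holds for every finite sum of terms $\bv t^{z_0}$ and $\bv t^{z_0}\log t$ with $\re z_0>-1$, integer exponents included.

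\section{Analytical Apparatus}\label{sec:app}

In this section, we replace $\bA$ by a scalar function and describe its zeros. The principal result is Lemma~\ref{lem:scalar}.

\subsection{Reduction to a scalar symbol}

For $\zeta\in\C\setminus\{0\}$, let
\[
z=z(\zeta)=\frac{\zeta-\zeta^{-1}}{2iS},\qquad w=w(\zeta)=\frac{\zeta+\zeta^{-1}}2,\qquad \zeta^*=-\frac1\zeta .
\]
The two points over a given $z$ are $\zeta$ and $\zeta^*$. They coincide only at the branch points $Sz=\pm1$. We have $\zeta^2=1+2iSz\zeta$, $w^2=1-S^2z^2$ and $|\zeta|+|\zeta^*|\asymp1+|z|$. To a $\C^2$-valued function $\bg=(g_1,g_2)$ of $z$ we attach the scalar function
\[
\bg^\sharp(\zeta)=g_+(z)+\zeta g_-(z),\qquad g_+=g_2+ig_1,\quad g_-=e^{i\pi\theta}(g_2-ig_1).
\]
We also define
\[
f_j(z)=\sin\omega_jz-Sz\quad(j=1,2),\qquad e_1(z)=-e^{-i\omega_1z},\qquad e_2(z)=e^{i\omega_2z}.
\]

\begin{lem}\label{lem:scalar}
\begin{enumerate}
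\item[(a)] For any open $U\subset\C$, the map $\bg\mapsto\bg^\sharp$ is a bijection from the holomorphic (or meromorphic) $\C^2$-valued functions on $U$ onto the holomorphic (or meromorphic) scalar functions over $U$.
\item[(b)] On any set where $|z|\ge\frac12$ and $|w|\ge c|z|$, the suprema of $|z||\bg|$ and of $|\bg^\sharp|/\min(1,|\zeta|)$ are comparable.
\item[(c)] We have $(\bM\bg)^\sharp=m\bg^\sharp$ and $(\bA\bg)^\sharp=\lambda\bg^\sharp$, where $\lambda=m/(2\sin\pi z)$ and
\begin{equation}\label{eq:m}
m(\zeta)=Sz\cos\beta z+w\sin\beta z-\sin\pi z=\frac{e^{i\beta z}}{2i\zeta}(\zeta-e_1)(\zeta-e_2).
\end{equation}
\item[(d)] We have $(\zeta-e_j)(\zeta^*-e_j)=2ie_jf_j$, $\ \det\bM=m(\zeta)m(\zeta^*)=f_1f_2$, and $m(1/\bar\zeta)=\overline{m(\zeta)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The inverse map is given by
\[
g_-=\frac{\bg^\sharp(\zeta)-\bg^\sharp(\zeta^*)}{\zeta-\zeta^*},\qquad
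g_+=\frac{\zeta\bg^\sharp(\zeta^*)-\zeta^*\bg^\sharp(\zeta)}{\zeta-\zeta^*}.
\]
These expressions are symmetric in $\zeta$ and $\zeta^*$, with removable singularities at $\zeta=\zeta^*$. This proves (a), and (b) follows because $\zeta-\zeta^*=2w$.

Direct substitution gives $(\bJ\bg)_+=g_--iSzg_+$ and $(\bJ\bg)_-=g_++iSzg_-$. Therefore
\[
((\bJ+iSz\bI)\bg)^\sharp=g_-+\zeta g_++2iSz\zeta g_-=\zeta\bg^\sharp .
\]
Thus $\bJ$ corresponds to multiplication by $\zeta-iSz=w$, which gives the first form of $m$. Both forms in~\eqref{eq:m} expand to $(\zeta e^{i\beta z}-\zeta^{-1}e^{-i\beta z})/(2i)-\sin\pi z$.

The first identity in (d) follows from $\zeta+\zeta^*=2iSz$, $\zeta\zeta^*=-1$ and $e_j-e_j^{-1}=2i\sin\omega_jz$. The second follows from the first, since $\bJ$ has eigenvalues $\pm w$. For the third, note that $\zeta\mapsto1/\bar\zeta$ conjugates $z$ and $w$.
\end{proof}

For $\eta\ne0$, define
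\[
\bphi_\eta(t)=\bv(\eta)\,t^{z(\eta)},\qquad
\bv(\eta)=\frac12\begin{bmatrix}i(e^{-i\pi\theta}\eta-1)\\ e^{-i\pi\theta}\eta+1\end{bmatrix}.
\]
Then $\bv(\eta)^\sharp=1+\eta\zeta$. Since
\begin{equation}\label{eq:diff}
z(\eta)-z(\zeta)=\frac{(\eta-\zeta)(1+\eta\zeta)}{2iS\eta\zeta},
\end{equation}
we obtain, for $\re z(\eta)>-1$,
\begin{equation}\label{eq:phihat}
\hat\bphi_\eta^{\,\sharp}(\zeta)=\frac{2iS\eta\zeta}{\eta-\zeta}.
\end{equation}

\subsection{The exponents}

A \emph{root} is a zero $\eta$ of $m$ with $\re z(\eta)\ge0$, and $z(\eta)$ is its \emph{exponent}. Let $E$ be the set of $\theta\in(0,2)\setminus\{1\}$ which satisfy one of the conditions
\begin{align}
\sin\pi\theta&=\omega_j\cos\xi&&\text{for some $j\in\{1,2\}$ and some $\xi>0$ with $\tan\xi=\xi$},\label{eq:E1}\\
\sin\big((k+\tfrac12)\pi\theta\big)&=(k+\tfrac12)\sin\pi\theta&&\text{for some integer $k\ge1$}.\label{eq:E2}
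\end{align}
For example, $\theta_*$ satisfies~\eqref{eq:E1}, and the solution $\theta\approx1.1609$ of $\cos(\pi\theta/2)=-\frac14$ satisfies~\eqref{eq:E2} with $k=1$. The next lemma is proved in Appendix~\ref{app:A}.

\begin{lem}\label{lem:zeros}
\begin{enumerate}
\item[(a)] The only zero of $f_j$ with $|\re z|\le\frac12$ is a simple zero at $0$. Every zero with $\re z>0$ lies in a strip $k\pi<\re\omega_jz<(k+1)\pi$ with $k\ge0$ and $(-1)^kS>0$. Such a strip contains two zeros, counted with multiplicity, or one if $k=0$.
\item[(b)] The large zeros of $f_j$ are not real, and satisfy $e^{\omega_j|y|}\asymp|z|$.
\item[(c)] No integer $n\ge2$ is a zero of $f_1f_2$. The point $z=1$ is a simple zero of $f_1f_2$ if $\theta\ne\theta_*$, and a double zero if $\theta=\theta_*$.
\item[(d)] The zeros of $f_1f_2$ with $\re z>0$ have multiplicity at most two. The double ones are real and satisfy $|Sz|<1$. They exist if and only if $\theta\in E$. The limit points of $E$ lie in $\{0,1,2\}$.
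\item[(e)] The roots over $0$ are $\pm1$, and are simple. The other roots lie over the zeros $z_0$ of $f_1f_2$ with $\re z_0>0$. Over each $z_0$ there is exactly one root $\eta$. It has the multiplicity of $z_0$, and $\bv(\eta)$ spans the null space of $\bM(z_0)$.
\end{enumerate}
\end{lem}

For a simple root $\eta$, let $V_\eta$ be the span of $\bphi_\eta$. For a double root, let $V_\eta$ be the span of $\bphi_\eta$ and
\[
\partial_\eta\bphi_\eta=\big(\bv'(\eta)+z'(\eta)\bv(\eta)\log t\big)\,t^{z(\eta)} .
\]
Here $z'(\eta)\ne0$ by (d). The functions $\bphi_{\pm1}$ span the constants. The root over $z=1$ is $e^{i\pi\theta}$, and it gives the function $(0,t)$.

\subsection{Separating lines}

We call an integer $N\ge1$ \emph{separating} if $S\sin((N+\frac12)\pi\theta)\le0$. Let $Z_N$ be the multiset of roots with $\re z<N+\frac12$, and let $\bT=\bA^{-1}+2\bI$. The following lemma is proved in Appendix~\ref{app:B}.

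\begin{lem}\label{lem:lines}
Suppose that $\delta\le\theta\le2-\delta$, where $\delta>0$.
\begin{enumerate}
\item[(a)] Any $\lceil1/\delta\rceil+1$ consecutive positive integers include a separating one.
\item[(b)] If $N$ is separating, then $Z_N$ has exactly $2N+2$ elements.
\item[(c)] There are $N_\delta,c_\delta,C_\delta>0$, depending only on $\delta$, such that for separating $N\ge N_\delta$ we have, on the line $\re z=N+\frac12$,
\[
|f_j(z)|\ge c_\delta\big(e^{\omega_j|y|}+|Sz|\big),\qquad \int\|\bT(z)\|^2dy\le C_\delta\log N .
\]
\item[(d)] For fixed $\theta$, the residues of $\bA^{-1}$ at the large zeros of $f_1f_2$ are bounded.
\end{enumerate}
\end{lem}

\section{Analysis of the integral equation}\label{sec:inteq}

\subsection{Solutions of finite order}

Let $Z$ be a multiset of $2N+2$ roots, none of which is repeated more often than its multiplicity. We call $Z$ \emph{admissible} if it contains the roots over $0$ and $1$ with their full multiplicities. For instance, $Z_N$ is admissible when $N$ is separating. Let $V_Z$ be the span of the functions $\bphi_\eta$ with $\eta\in Z$, together with $\partial_\eta\bphi_\eta$ for the repeated $\eta$. Put
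\[
\Pi_Z(\zeta)=\prod_{\eta\in Z}(\zeta-\eta),\qquad
W_N(\zeta)=\prod_{n=0}^N(\zeta^2-2iSn\zeta-1)=(2iS\zeta)^{N+1}\prod_{n=0}^N(z-n).
\]

\begin{thm}\label{thm:finite}
Suppose that $N\ge1$ and that $Z$ is admissible. Then for every $\C^2$-valued polynomial $\bh$ of degree at most $N$ there is a unique $\bmu_Z\in V_Z$ with $\cL\bmu_Z=\bh+O(t^{N+1})$.
\end{thm}

\begin{proof}
By~\eqref{eq:phihat} and partial fractions, the map $\bmu\mapsto\hat\bmu^\sharp$ identifies $V_Z$ with the $(2N+2)$-dimensional space
\begin{equation}\label{eq:VZ}
\{\zeta p(\zeta)/\Pi_Z(\zeta):\ \deg p\le2N+1\}.
\end{equation}
For $\bmu\in V_Z$, the function $m\hat\bmu^\sharp$ has no poles in $\C\setminus\{0\}$, so $\bM\hat\bmu$ is entire. By~\eqref{eq:res},
\begin{equation}\label{eq:taylor}
\cL\bmu(t)=\sum_{n=0}^\infty\frac{(-1)^{n+1}}{2\pi}(\bM\hat\bmu)(n)\,t^n .
\end{equation}
This series converges for $|t|<1$, since $\|\bM(n)\|=O(n)$.

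By a count of dimensions, it suffices to show that $\bmu=0$ whenever the coefficients with $n\le N$ vanish. In that case $\bM\hat\bmu/\prod_{n\le N}(z-n)$ is entire. Hence $(m/\Pi_Z)\,p/W_N$ is holomorphic in $\C\setminus\{0\}$. By admissibility and Lemma~\ref{lem:zeros}(c), $m/\Pi_Z$ does not vanish at any zero of $W_N$. Thus $W_N$ divides $p$. Since $\deg W_N=2N+2$, we conclude that $p=0$.
\end{proof}

We now compare this with~\cite{RS}. There, $z_{n,j}(\theta)$ is the zero of $f_j$ which equals $n$ at $\theta=1$. It is continued analytically along $(0,2)$, passing above finitely many branch points, at which it is continuous~\cite[Theorem 27 and Appendix A]{RS}. In particular $z_{1,2}\equiv1$. The basis functions are the two constants, the function $(0,t)$, and the functions $\bv t^{z_{n,j}}$ with $n\le N$ and $(n,j)\ne(1,2)$, where $\bv$ is a null vector of $\bA(z_{n,j})$. The matrix $\bB(\theta)$ maps their coefficients to the Taylor coefficients of $\cL\bmu$ of order at most $N$. The next lemma is proved in Appendix~\ref{app:A}.

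\begin{lem}\label{lem:labels}
The sequence $z_{1,j},z_{2,j},\dots$ lists the zeros of $f_j$ with positive real part, with multiplicity. The $k$th strip in Lemma~\ref{lem:zeros}(a) contains $z_{k,j}$ and $z_{k+1,j}$, or only $z_{1,j}$ if $k=0$.
\end{lem}

The following theorem is the principal result of this subsection.

\begin{thm}\label{thm:exceptional}
Suppose that $N\ge2$.
\begin{enumerate}
\item[(a)] If $\theta\ne\theta_*$, then every polynomial $\bh$ of degree at most $N$ is matched with error $O(t^{N+1})$ by a unique combination of the two constants, the function $(0,t)$, and any $2N-1$ functions $\bphi_\eta$ belonging to distinct further roots.
\item[(b)] If $\theta=\theta_*$, then no finite sum $\bmu$ of terms $\bv t^z$ with $\re z>-1$ satisfies $\cL\bmu=(0,t)+O(t^2)$.
\item[(c)] The matrix $\bB(\theta)$ is singular if and only if two of the $2N$ numbers $z_{n,j}(\theta)$, $n\le N$, coincide. For each $N$ this happens at finitely many angles, and the union of these sets over $N$ is $E$.
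\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is a case of Theorem~\ref{thm:finite}.

For (b), let $\eta=e^{i\pi\theta_*}$, so that $\bh=(0,t)=\bphi_\eta$. If such a $\bmu$ existed, then by~\eqref{eq:res} and the uniqueness of asymptotic expansions, $\bA\hat\bmu-\hat\bh$ would be holomorphic at $z=1$. Then $\lambda\hat\bmu^\sharp-\hat\bh^\sharp$ would be holomorphic at $\eta$. Now $\eta$ is a double root and $\eta\ne\eta^*$. Hence $\lambda(\eta)=0$, while $\hat\bmu^\sharp$ has at most a simple pole at $\eta$. It follows that $\hat\bh^\sharp$ is holomorphic at $\eta$, contrary to~\eqref{eq:phihat}.

For (c), suppose first that $\theta=\theta_*$. Then $z_{1,2}=z_{2,2}=1$ by Lemma~\ref{lem:labels}, and $\bB$ is singular by (b). If $\theta\ne\theta_*$, then by Lemma~\ref{lem:zeros}(e) the nonconstant basis functions are multiples of the functions $\bphi_\eta$. Equal exponents give proportional columns, and distinct exponents give an invertible matrix by (a).

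By Lemmas~\ref{lem:zeros}(d) and~\ref{lem:labels}, a coincidence occurs for some $N$ exactly when $\theta\in E$. For fixed $N$ we have $\re\omega_jz_{n,j}<(N+1)\pi$. The double zero is $\xi/\omega_j$ in case~\eqref{eq:E1} and $k+\frac12$ in case~\eqref{eq:E2} (see Appendix~\ref{app:A}), so only finitely many $\xi$ and $k$ can occur. Each of the corresponding equations has finitely many solutions in $[0,2]$.
\end{proof}

\subsection{Convergence of the series}

We turn to the exact solution. Unique solvability on open arcs is stated without proof in~\cite[Lemma 10]{RS}, and we begin by proving it for the wedge.

\begin{lem}\label{lem:solve}
The operator $\cL$ is invertible on $L^2(0,1)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:zeros}(a) and~\eqref{eq:decay}, $\bA$ and $\bA^{-1}$ are holomorphic and bounded in $|\re z|\le\frac12$, and $\bT$ decays exponentially there. On the imaginary axis $\bA$ is Hermitian and invertible, and tends to $-\frac12\bI$. It is therefore uniformly negative definite. Hence $\cL$ is invertible on $L^2((0,1),dt/t)$, which is a subspace of $L^2(0,1)$.

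Given $\bh\in L^2(0,1)$, let $\bmu_0=\cL_\infty^{-1}\bh\in L^2(0,\infty)$. Then
\[
\bh-\cL(\bmu_0|_{(0,1)})=\int_1^\infty\bK(s,t)\bmu_0(s)\,ds .
\]
This is $O(t)$ by~\eqref{eq:kbound}, so it lies in the range of $\cL$. Thus $\cL$ is onto.

If $\cL\bmu=0$, then $\bu=\cL_\infty\bmu$ vanishes on $(0,1)$ and is $O(1/t)$. We have $\bmu+2\bu=\frac1{2\pi i}\int\bT\hat\bu\,t^zdz$, where the line of integration can be moved from $\re z=-\frac12$ to $\re z=0$. Thus $\bmu\in L^2((0,1),dt/t)$, and $\bmu=0$.
\end{proof}

The following theorem is the principal result of this subsection.

\begin{thm}\label{thm:series}
Suppose that $\bmu\in L^2(0,1)$ and $0<r\le1$. Suppose further that $\cL\bmu=\sum_{n\ge0}\bh_nt^n$ on $(0,r)$, and that
\[
Q=\sum_{n\ge0}|\bh_n|r^n+r^{-1/2}\|\bmu\|_{L^2}<\infty .
\]
Then there are functions $\bmu_\eta\in V_\eta$, independent of $r$, such that
\begin{equation}\label{eq:series}
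\bmu(t)=\sum_\eta\bmu_\eta(t),\qquad 0<t<r,
\end{equation}
where the sum is over the distinct roots. All but finitely many terms have the form $\bc_\eta t^{z(\eta)}$ with $|\bc_\eta|\le CQr^{-\re z(\eta)}$, so the series converges absolutely. If $\delta\le\theta\le2-\delta$ and $N\ge N_\delta$ is separating, then
\begin{equation}\label{eq:error}
\Big|\bmu(t)-\sum_{\re z(\eta)<N+1/2}\bmu_\eta(t)\Big|\le C_\delta\,Q\sqrt{\log N}\,\Big(\frac tr\Big)^{N+1/2},\qquad 0<t<r,
\end{equation}
where $C_\delta$ depends only on $\delta$. The partial sum lies in the space $V_{Z_N}$ of dimension $2N+2$.
\end{thm}

\begin{proof}
Let $\bu=\cL_\infty\bmu$. Then $\|\bu\|_{L^2}\le C_\delta\|\bmu\|_{L^2}$ by~\eqref{eq:decay}, and $\bu=O(1/t)$ for $t>1$ by~\eqref{eq:kbound}. The formula
\begin{equation}\label{eq:uhat}
\hat\bu(z)=\sum_{n\ge0}\frac{\bh_nr^{n-z}}{n-z}+\int_r^\infty\bu(t)t^{-z-1}dt
\end{equation}
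continues $\hat\bu$ meromorphically to $\re z>-1$. It thereby continues $\hat\bmu=\bA^{-1}\hat\bu$ as well.

The function $\bM\hat\bmu=2\sin(\pi z)\hat\bu$ has no poles. Over $\re z\ge-\frac12$, the poles of $\hat\bmu^\sharp$ are therefore roots, and their orders are at most the multiplicities. By~\eqref{eq:phihat}, there is a unique $\bmu_\eta\in V_\eta$ such that $\hat\bmu^\sharp-\hat\bmu_\eta^\sharp$ is holomorphic at $\eta$. By Lemma~\ref{lem:scalar}(a),
\[
-\Res_{z_0}\,[\hat\bmu(z)t^z]=\sum_{z(\eta)=z_0}\bmu_\eta(t).
\]

We now write $\bmu+2\bu=\frac1{2\pi i}\int_{\re z=-1/2}\bT\hat\bu\,t^zdz$ and move the line to $\re z=X=N+\frac12$. This is legitimate because, in the strip, $\bT$ decays exponentially and $\hat\bu$ is bounded for large $|y|$. Since $\bT\hat\bu=\hat\bmu+2\hat\bu$, we obtain, for $0<t<r$,
\[
\bmu(t)-\sum_{\re z(\eta)<X}\bmu_\eta(t)=-2\sum_{n>N}\bh_nt^n+\frac1{2\pi i}\int_{\re z=X}\bT\hat\bu\,t^zdz .
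\]
The first term on the right is at most $2Q(t/r)^{N+1}$ in modulus. On the line $\re z=X$, each function $1/(n-z)$ has $L^2$ norm at most $\sqrt{2\pi}$. By~\eqref{eq:uhat} and Plancherel's identity, $\hat\bu$ has $L^2$ norm at most $C_\delta Qr^{-X}$ there. The Cauchy--Schwarz inequality and Lemma~\ref{lem:lines}(c) give~\eqref{eq:error}.

Finally, \eqref{eq:uhat} gives $|\hat\bu(z)|\le CQr^{-x}$ for $x\ge1$ and $|y|\ge1$. The bound on $\bc_\eta$ follows from Lemmas~\ref{lem:zeros}(b),(d) and~\ref{lem:lines}(d). Each vertical strip of unit width contains boundedly many exponents, so the series converges absolutely. Its sum is $\bmu$ by~\eqref{eq:error}.
\end{proof}

The next theorem shows that neither the hypothesis on the data nor the interval of convergence can be improved.

\begin{thm}\label{thm:radius}
Suppose that $\bmu\in L^2(0,1)$ and $\bh=\cL\bmu$.
\begin{enumerate}
\item[(a)] Let $0<R\le1$. Then $\bmu$ is the sum on $(0,R)$ of an absolutely convergent series $\sum\bmu_\eta$ with $\bmu_\eta\in V_\eta$ if and only if $\bh|_{(0,R)}$ extends holomorphically to $|t|<R$.
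\item[(b)] If $\bh\ne0$ extends holomorphically to a disc $|t|<R$ with $R>1$, then the series~\eqref{eq:series} diverges at every $t>1$.
\end{enumerate}
\end{thm}

\begin{proof}
One direction of (a) is Theorem~\ref{thm:series}. For the other, fix $r<R$. By Observation~\ref{obs:far}, the interval $(r,1)$ contributes to $\bh$ a function which is holomorphic in $|t|<r$. The spaces $V_\eta$ are invariant under dilation, so we may rescale $r$ to $1$. Then $\sum|\bc_\eta|<\infty$, the series converges uniformly, and $\cL$ can be applied term by term. When $|\im z(\eta)|\ge1$, Lemma~\ref{lem:RS} shows that $\cL\bmu_\eta$ is a power series with $n$th coefficient at most $Cn|\bc_\eta|$. The finitely many other terms are handled as in~\eqref{eq:taylor}. Thus the sum is holomorphic in the unit disc, which proves (a).

For (b), suppose that the series converges at some $t_1>1$. Then $|\bc_\eta|\le Ct_1^{-\re z(\eta)}$. By Lemma~\ref{lem:zeros}(b), the series converges locally uniformly in the slit disc $|t|<t_1$. It thus extends $\bmu$ to a real analytic function on $(0,t_1)$. Applying $\cL$ term by term gives
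\[
\bh_n=\frac{(-1)^{n+1}}{2\pi}\bM(n)\bg_n,\qquad \bg_n=\sum_\eta\hat\bmu_\eta(n),\qquad n\ge2.
\]
We have $|\det\bM(n)|\asymp n^2$ and $\|\bM(n)\|=O(n)$, so $\bg_n$ decays exponentially.

On the other hand, the exponents stay a fixed distance from the integers $n\ge2$, and for every $k$,
\[
\frac1{z_0-n}=-\sum_{l<k}\frac{z_0^l}{n^{l+1}}+\frac{z_0^k}{n^k(z_0-n)} .
\]
Summing this identity over the exponents, and differentiating it in $z_0$ for the logarithmic terms, we find that
\[
\bg_n=-\sum_{l<k}n^{-l-1}\big((t\partial_t)^l\bmu\big)(1)+O(n^{-k}).
\]
Hence all derivatives of $\bmu$ vanish at $t=1$. Thus $\bmu=0$, which contradicts $\bh\neq0$.
\end{proof}

\subsection{The coefficients and the limit $N\to\infty$}

For admissible $Z$ with $2N+2$ elements, let $R_Z=\Pi_Z/W_N$. The following Wiener--Hopf factorization is proved in Appendix~\ref{app:B}.

\begin{lem}\label{lem:factor}
There is a meromorphic function $\Lambda$ on $\C\setminus\{0\}$ such that $\Lambda^{\pm1}$ are holomorphic and bounded over $\re z\le-\frac12$, and $(\lambda/\Lambda)^{\pm1}$ are holomorphic and bounded over $\re z\ge-\frac12$. As $N\to\infty$ through separating integers,
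\[
R_{Z_N}/\Lambda=1+O(N^{-1}\log^2N)
\]
uniformly over $\re z\le N/2$. In particular, $\Lambda$ is the infinite product $\lim R_{Z_N}$.
\end{lem}

Fix $d\ge1$ and a polynomial $\bh$ of degree at most $d$. Suppose that $R$ is meromorphic, and that $R/\lambda$ is holomorphic and nonzero at the zeros of $W_d$. Let $q_R$ be the polynomial of degree at most $2d+1$ which interpolates $W_dR\hat\bh^\sharp/(\zeta\lambda)$ at the zeros of $W_d$, counted with multiplicity. Put
\[
U_R=\frac{\zeta q_R}{W_dR}.
\]
If $q_R=0$, then $\hat\bh^\sharp$ has no poles, and $\bh=0$. By a count of dimensions, $\bh\mapsto q_R$ is a bijection. Note that $U_R$ is unchanged when $R$ is multiplied by a nonzero constant.

\begin{thm}\label{thm:closed}
\begin{enumerate}
\item[(a)] The solution $\bmu=\cL^{-1}\bh$ satisfies $\hat\bmu^\sharp=U_\Lambda$. At each simple root,
\[
\bmu_\eta=\frac{i\,q_\Lambda(\eta)}{2S\eta\,(W_d\Lambda)'(\eta)}\,\bphi_\eta .
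\]
\item[(b)] If $Z$ is admissible with $N\ge d$, then $\hat\bmu_Z^\sharp=U_{R_Z}$.
\item[(c)] Every basis function of every $V_\eta$ occurs in~\eqref{eq:series} for some $\bh$ of degree at most one. Thus logarithms occur for some analytic data if and only if $\theta\in E$.
\end{enumerate}
\end{thm}

\begin{proof}
For any $R$ as above,
\begin{equation}\label{eq:jump}
\lambda U_R-\hat\bh^\sharp=\frac\lambda R\Big(\frac{\zeta q_R}{W_d}-\frac R\lambda\hat\bh^\sharp\Big).
\end{equation}
By the definition of $q_R$, this is holomorphic wherever $R/\lambda$ is holomorphic and nonzero.

Take $R=\Lambda$. Then $U_\Lambda$ is holomorphic over $\re z\le-\frac12$, and~\eqref{eq:jump} is holomorphic over $\re z\ge-\frac12$. Both are $O(\min(1,|\zeta|))$ in these regions. By Lemma~\ref{lem:scalar} and the Paley--Wiener theorem, $U_\Lambda=\hat\bmu^\sharp$ for some $\bmu\in L^2(0,1)$, and $\cL_\infty\bmu-\bh$ is supported in $(1,\infty)$. Thus $\cL\bmu=\bh$. The function $W_d\Lambda$ vanishes at each root to exactly the order of that root. Comparing principal parts with~\eqref{eq:phihat} completes the proof of (a). Choosing $\bh$ with $q_\Lambda(\eta)\ne0$ proves (c).

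Now take $R=R_Z$. By admissibility, $R/\lambda=(\Pi_Z/m)(2\sin(\pi z)/W_N)$ is holomorphic and nonzero over $z=0,\dots,N$. The function $U_R$ lies in the space~\eqref{eq:VZ}. By~\eqref{eq:jump} and~\eqref{eq:res}, the corresponding density matches $\bh$ with error $O(t^{N+1})$. This proves (b).
\end{proof}

We can now decide whether the solutions of finite order approach the true solution. For $\theta\notin E$, let $Y_N$ consist of $\pm1$ and the roots over $z_{n,j}$, $n\le N$. Then $\bmu_{Y_N}$ is the density constructed in~\cite{RS}.

\begin{thm}\label{thm:limit}
Suppose that $\bh\ne0$ is a polynomial, and let $\bmu=\cL^{-1}\bh$.
\begin{enumerate}
\item[(a)] For separating $N$, we have $\|\bmu_{Z_N}-\bmu\|_{L^2(0,1)}=O(N^{-1}\log^2N)$.
\item[(b)] If $\theta\notin E$, then $\|\bmu_{Y_N}\|_{L^2(0,1)}\to\infty$. Moreover, as $N\to\infty$ with $(-1)^{N+1}S>0$, each coefficient of $\bmu_{Y_N}$ converges to the corresponding coefficient of the solution with the same data on a wedge whose sides have length
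\[
L=\theta^{\theta/2}(2-\theta)^{1-\theta/2}>1 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $\varepsilon=N^{-1}\log^2N$. By Lemma~\ref{lem:factor} and Cauchy's estimates, $q_{R_{Z_N}}-q_\Lambda=O(\varepsilon)$. Hence $U_{R_{Z_N}}-U_\Lambda=O(\varepsilon\min(1,|\zeta|))$ over the line $\re z=-\frac12$. Lemma~\ref{lem:scalar}(b) and Plancherel's identity give (a).

For (b), choose a separating $N'=N+O(1)$, and consider $R_{Y_N}/R_{Z_{N'}}$ for $\zeta$ in a compact subset of $\C\setminus\{0\}$. It is a quotient of two products, each of the same number $O(N)$ of factors $\zeta-\eta$, all with $|z(\eta)|\asymp N$.

Conjugate exponents with real part $x$ correspond to roots $\eta$ and $1/\bar\eta$ with $|\eta|>1$. By Lemma~\ref{lem:zeros}(b), $\eta=2iSx+O(\log N)$. Therefore
\[
(\zeta-\eta)(\zeta-1/\bar\eta)=-\eta\zeta\Big(1-\frac\zeta\eta\Big)\Big(1-\frac1{\bar\eta\zeta}\Big)
=-\eta\zeta\exp\Big(-\frac zx+O\Big(\frac{\log N}{N^2}\Big)\Big).
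\]
Each of the $O(1)$ quadratic factors of $W_{N'}/W_N$ is a constant times $\zeta(1+O(1/N))$.

The pairs of zeros of $f_j$ have $x=k\pi/\omega_j+O(1)$, with $k$ of fixed parity. The set $Y_N$ contains those with $k\le N+O(1)$, and $Z_{N'}$ contains those with $k\le\omega_jN/\pi+O(1)$. The signed sum of the numbers $1/x$ therefore tends to
\[
\sum_{j=1}^2\frac{\omega_j}{2\pi}\log\frac\pi{\omega_j}=-\log L .
\]
Here $L>1$ by the strict convexity of $x\log x$.

If $(-1)^{N+1}S>0$, then by Lemma~\ref{lem:labels} no root is unpaired, and the powers of $\zeta$ cancel. Otherwise there are two unpaired roots, each of which contributes a constant times $1+o(1)$ or $\zeta(1+o(1))$. Together with Lemma~\ref{lem:factor}, this gives constants $a_N$ and integers $l_N\in\{-1,0,1\}$ such that
\[
a_NR_{Y_N}\big/\big(\zeta^{l_N}L^z\Lambda\big)\to1
\]
locally uniformly, with $l_N=0$ when $(-1)^{N+1}S>0$. Along any subsequence with $l_N=l$, Theorem~\ref{thm:closed}(b) gives
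\begin{equation}\label{eq:wrong}
\hat\bmu_{Y_N}^\sharp\to U_{\zeta^lL^z\Lambda}=L^{-z}\,\frac{\zeta^{1-l}q}{W_d\Lambda},\qquad q\ne0,
\end{equation}
locally uniformly away from the roots. The limit grows exponentially as $z\to-\infty$. On the other hand, $|\hat\bg(z)|\le\|\bg\|_{L^2(0,1)}$ for $z\le-1$. Hence no subsequence of $\bmu_{Y_N}$ is bounded in $L^2(0,1)$.

Finally, let $\bmu^L$ be the solution on the wedge of side $L$. Then $\bmu^L(L\,\cdot)=\cL^{-1}[\bh(L\,\cdot)]$, and the transform of $\bh(L\,\cdot)$ differs from $L^z\hat\bh$ by an entire function. By Theorem~\ref{thm:closed}(a), the transform of $\bmu^L$ corresponds to $U_{L^z\Lambda}$. Taking residues in~\eqref{eq:wrong} with $l=0$ completes the proof.
\end{proof}

\begin{rem}
Part (b) is not a defect of the numerical method of~\cite{RS}. That method uses only the span of the powers, and its use of this span is supported by~\eqref{eq:error}. Part (b) does show that a residual of high order at the corner does not by itself imply convergence to the solution.
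\end{rem}

\subsection{Tangential even, normal odd case, and polygons}\label{sec:polygon}

Let $\bD=\operatorname{diag}(1,-1)$. Replacing $\theta$ by $2-\theta$ replaces $\bK$ by $-\bD\bK\bD$. Thus $\bmu$ solves~\eqref{eq:pm} with the minus sign and data $\bh$ if and only if $\bD\bmu$ solves it with the plus sign, angle $\pi(2-\theta)$ and data $\bD\bh$. The results above therefore hold in the tangential even, normal odd case with $\theta$ replaced by $2-\theta$. In particular, the only angle at which the conclusion of~\cite[Theorem 43]{RS} fails is $\theta=2-\theta_*\approx0.5697$.

\begin{thm}\label{thm:polygon}
Suppose that $\Gamma$ is a simple closed polygon, and that $\bmu\in L^2(\Gamma)$ satisfies~\eqref{eq:bie}. Consider a vertex with angle $\pi\theta\ne\pi$, and let $R>0$ be at most its distance to the edges which do not contain it. Let $\bmu^+$ and $\bmu^-$ be the tangential odd, normal even part and the tangential even, normal odd part of $\bmu$ at this vertex. The following are equivalent.
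\begin{enumerate}
\item[(i)] On each of the two edges at the vertex, $\bh|_{(0,R)}$ extends holomorphically to $|t|<R$.
\item[(ii)] On $(0,R)$, the functions $\bmu^+$ and $\bD\bmu^-$ are sums of absolutely convergent series~\eqref{eq:series}, for the parameters $\theta$ and $2-\theta$ respectively.
\end{enumerate}
If they hold, then for each $r<R$ the partial sums have error $O(\sqrt{\log N}\,(t/r)^{N+1/2})$ on $(0,r)$, as in~\eqref{eq:error}. Only finitely many terms contain a logarithm, and none does unless $\theta$ or $2-\theta$ lies in $E$.
\end{thm}

\begin{proof}
Rescale so that $R=1$. Outside the wedge with unit sides, $\Gamma$ is at distance at least $1$ from the vertex. By Observation~\ref{obs:far}, that part of $\Gamma$ contributes to~\eqref{eq:bie}, on each side of the wedge, a function which is holomorphic in $|t|<1$. Move it to the right side, split by parity, and apply Theorems~\ref{thm:series} and~\ref{thm:radius}(a).
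\end{proof}

Conjugate terms combine into the real functions $t^x\cos(y\log t)$ and $t^x\sin(y\log t)$. Theorem~\ref{thm:polygon} thus establishes the convergent representation announced in~\cite{RS}, with the two necessary qualifications that the data be analytic and that logarithms be admitted at the stated angles.

\section{Conclusions and extensions}\label{sec:concl}

We have determined the angles at which the Stokes density on a wedge can be matched to finite order by pure powers, and have shown that at every angle the true density is the sum of a convergent series. The constant in~\eqref{eq:error} stays bounded near the angles in $E$ and near $\theta=1$. Up to a factor $\sqrt{\log N}$, a space of dimension $2N+2$ in each symmetry class thus resolves a corner panel of length $\rho r$, $\rho<1$, with error $O(\rho^N)$.

We do not track the constants as $\theta$ tends to $0$ or $2$. We also do not treat curved sides. There the kernel is no longer homogeneous, and the convergence suggested in~\cite[Section 6.2]{RS} is not settled by our arguments.

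\appendix

\section{The zeros of $f_1$ and $f_2$}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:zeros}]
Fix $j$, and write $\omega=\omega_j$ and $b=S/\omega$. Since $|S|=|\sin\omega|$, we have $0<|b|<1$. With $\omega z=\sigma+i\tau$,
\[
\re f_j=\sin\sigma\cosh\tau-b\sigma .
\]

(a) On $\sigma=0$ the equation is $\sinh\tau=b\tau$, whose only solution is $\tau=0$. This zero is simple. A zero with $\sigma>0$ must have $b\sin\sigma>0$, so it lies in one of the stated strips.

Suppose that $(-1)^kb>0$ and $k\ge1$. On the lines $\sigma=(k-\frac12)\pi$ and $\sigma=(k+\frac32)\pi$, the real part of $\sin\omega z-aSz$ does not vanish for any $a\in[0,1]$. The sine also dominates for large $|\tau|$. By homotopy, $f_j$ has as many zeros between these lines as $\sin\omega z$, namely two. They must lie in the $k$th strip.

If $b>0$, the same argument gives three zeros in $|\sigma|<\frac32\pi$. Since $f_j$ is odd, exactly one of them has $\sigma>0$. It lies in the interval $(\frac12,\pi/\omega)$, because $f_j(\pi/\omega)<0$ and
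\[
f_j(\tfrac12)\ge\sin(\omega/2)\big(1-|\cos(\omega/2)|\big)>0 .
\]
All other zeros with $\sigma>0$ have $\re z>\pi/\omega>\frac12$.

(b) At a zero, $\sinh\omega|y|\le|Sz|\le\cosh\omega y$.

(c) For $n\ge2$ we have $|\sin n\omega|<n|\sin\omega|$. Also $f_1(1)=-2S$, $f_2(1)=0$ and $f_2'(1)=\pi\theta\cos\pi\theta-S$. The last quantity vanishes only at $\theta_*$, and $f_2''(1)\ne0$.

(d) Suppose that $z$ is a multiple zero of $f_j$ with $\re z>0$, and let $\xi=\omega z$. Then $\sin\xi=b\xi$ and $\cos\xi=b$. Hence $\xi^2=b^{-2}-1$, so $\xi$ is real and~\eqref{eq:E1} holds. Moreover $|Sz|=|\sin\xi|<1$ and $f_j''(z)=-\omega^2Sz\ne0$. Conversely, \eqref{eq:E1} produces such a zero.

Now suppose that $z$ is a common zero of $f_1$ and $f_2$ with $\re z>0$. Since
\begin{equation}\label{eq:f1f2}
f_1-f_2=2\cos\pi z\,\sin\beta z ,
\end{equation}
$z$ is real. By (a), $z>\frac12$, and then~\eqref{eq:f1f2} forces $z>1$. Let $\gamma=\pi-|\beta|=\min(\omega_1,\omega_2)$. If $\gamma\le\pi/2$, then $|\sin\gamma z|<z\sin\gamma$. Indeed, this follows from concavity when $\gamma z\le\pi/2$, and from $z\sin\gamma\ge2\gamma z/\pi>1$ otherwise. As this is impossible at a zero, $|\beta|<\pi/2$. It follows that $1\ge|S|z>2|\beta|z/\pi$, so that
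\begin{equation}\label{eq:betaz}
0<|\beta|<|\beta z|<\pi/2 .
\end{equation}
By~\eqref{eq:f1f2}, $z=k+\frac12$ with $k\ge1$, which gives~\eqref{eq:E2}. Conversely, \eqref{eq:E2} and~\eqref{eq:f1f2} produce a common zero. At such a zero, $|Sz|=\cos\beta z<1$ and
\[
\omega_j|\cos\omega_jz|=\omega_j|\sin\beta z|>|\sin\beta|=|S| .
\]
The zero is therefore simple for each $f_j$.

For $\theta$ in a compact subset of $(0,1)\cup(1,2)$, the bound $|Sz|<1$ leaves only finitely many $\xi$ and $k$. Hence $E$ meets this subset in a finite set.

(e) By Lemma~\ref{lem:scalar}(d), the factor $\zeta-e_j$ of $m$ vanishes only over zeros $z_0$ of $f_j$, and there only at $\eta=e_j(z_0)$. Its order at $\eta$ equals the order of $f_j$ at $z_0$. If $\eta\ne\eta^*$, this holds because $z$ is a local coordinate and $\zeta^*-e_j$ does not vanish. If $\eta=\eta^*$, the order of $f_j$ doubles in the variable $\zeta$, and is shared equally by the two factors. We have $e_1(0)=-1$ and $e_2(0)=1$. At a common zero $z_0=k+\frac12$, we have $e_1=-e^{-2\pi iz_0}e_2=e_2$. This proves the statements about the roots.

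By~\eqref{eq:phihat}, $\bM\hat\bphi_\eta$ is entire, so $\bM(z_0)\bv(\eta)=0$. Since $\bJ$ is traceless and nonzero, $\bM(z_0)=0$ would force $\sin\beta z_0=0$. Then $z_0$ would be a common zero by~\eqref{eq:f1f2}, contrary to~\eqref{eq:betaz}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
For $\theta$ near $1$, the number $\omega_jz_{n,j}$ is near $n\pi$. By Lemma~\ref{lem:zeros}(a), it cannot leave its strip while $\theta$ ranges over $(0,1)$ or over $(1,2)$. It therefore lies in the unique strip adjacent to the line $\re\omega_jz=n\pi$ which contains zeros. This gives the stated assignment of indices to strips. If two of the functions $z_{n,j}$ with the same $j$ agreed at a simple zero, they would agree on an interval by the implicit function theorem. They would then agree at $\theta=1$ by analytic continuation, which is false.
\end{proof}

\section{Estimates and factorization}\label{app:B}

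\begin{proof}[Proof of Lemma~\ref{lem:lines}]
Let $X=N+\frac12$, and note that $\sin\omega_1X=\sin\omega_2X=\pm\cos\beta X$.

(a) Modulo $2\pi$, the number $\pi\theta X$ moves in steps of length $\pi-|\beta|\in[\pi\delta,\pi)$. The integers which are not separating correspond to an open half circle. A step cannot jump over its complement, so a run of such integers has fewer than $1+1/\delta$ terms.

(b) Suppose that $S>0$. Then $\omega_jX\in[(2k_j-1)\pi,2k_j\pi]$ for some integers $k_j\ge1$. By Lemma~\ref{lem:zeros}(a), $f_j$ has $2k_j$ zeros with $0\le\re z<X$. Since $(\omega_1+\omega_2)X=(2N+1)\pi$, we get $k_1+k_2=N+1$. If $S<0$, then $\omega_jX\in[2k_j\pi,(2k_j+1)\pi]$, the number of zeros is $2k_j+1$, and $k_1+k_2=N$. In both cases the total is $2N+2$.

(c) In this part, constants depend only on $\delta$. Since $N$ is separating, and $|S|\ge c|\beta|$,
\[
|f_j|\ge|\re f_j|\ge|\cos\beta X|+|S|X\ge c .
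\]
If $|y|\le X$, this also gives $|Sz|\le2|f_j|$, and hence $\sinh\omega_j|y|\le|\sin\omega_jz|\le3|f_j|$. If $|y|\ge X\ge N_\delta$, then $|Sz|\le2|y|\le\frac12\sinh\omega_j|y|$, and hence $|f_j|\ge\frac12\sinh\omega_j|y|$. These inequalities prove the first bound.

For all $z$ we have $\|\bM\|\le C(e^{\pi|y|}+|Sz|e^{|\beta y|})$. Since $\max_j\omega_j=\pi+|\beta|$,
\begin{equation}\label{eq:adj}
|\sin\pi z|\,\|\operatorname{adj}\bM\|\le C\prod_{j=1}^2\big(e^{\omega_j|y|}+|Sz|\big).
\end{equation}
Thus $\bA^{-1}=2\sin(\pi z)\operatorname{adj}\bM/(f_1f_2)$ is bounded on the line. By~\eqref{eq:decay} and the identity $\bT=2(\bA+\frac12\bI)\bA^{-1}$, we obtain $\|\bT\|\le C\min(1,|z|e^{-\pi\delta|y|})$. This gives the second bound.

(d) At a large zero of $f_j$, Lemma~\ref{lem:zeros}(b) gives $|f_j'|\asymp|z|\asymp e^{\omega_j|y|}$. For the other index $k$, we have $|\sin\omega_kz|\asymp|z|^{\omega_k/\omega_j}$ with $\omega_k\ne\omega_j$. Hence $|f_k|\asymp e^{\omega_k|y|}+|z|$. The claim follows from~\eqref{eq:adj}.
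\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
Let $X$ be either $-\frac12$ or $N+\frac12$, with $N$ large and separating. Two disjoint curves lie over the line $\re z=X$. Denote their union by $\Gamma_X$, and orient it by increasing $y$. On $\Gamma_X$ we have $|w|\ge c|z|$. By~\eqref{eq:decay}, $-2\lambda\to1$ exponentially at the ends of the curves.

\emph{Step 1: $-2\lambda$ has a continuous logarithm $\ell_X$ on $\Gamma_X$ which vanishes at all four ends.}
The strip $|\re z|\le\frac12$ contains no branch point, and $\lambda$ has no zero or pole over it. Over the imaginary axis, $-2\lambda$ is real and hence positive. This settles the case $X=-\frac12$.

Now let $X=N+\frac12$. By Lemma~\ref{lem:lines}(b), the function $\lambda(\zeta)\lambda(\zeta^*)=f_1f_2/(4\sin^2\pi z)$ has as many zeros as poles in $-\frac12<\re z<X$. The winding numbers of $\lambda$ on the two curves therefore add up to zero. One curve lies in $|\zeta|>1$ and the other in $|\zeta|<1$. The map $\zeta\mapsto1/\bar\zeta$ exchanges them, reverses the orientation, and conjugates $\lambda$. The two winding numbers are therefore equal, and so both vanish.

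\emph{Step 2: $\int_{\Gamma_X}|\ell_X||dz|=O(\log^2N)$ for $X=N+\frac12$.}
By Lemmas~\ref{lem:scalar}(d) and~\ref{lem:lines}(c),
\[
|\zeta-e_j||\zeta^*-e_j|\ge c|e_j|\big(|e_j|+|e_j|^{-1}+|\zeta|+|\zeta^*|\big)=c\big(|\zeta|+|e_j|\big)\big(|\zeta^*|+|e_j|\big).
\]
Hence $|\zeta-e_j|\ge c(|\zeta|+|e_j|)$. Also $d\zeta/dz=iS\zeta/w$, and $\cot\pi z$ is bounded on the line. By~\eqref{eq:m}, it follows that $|d\ell_X/dz|\le C$. By~\eqref{eq:decay}, the part of $\Gamma_X$ with $|y|\ge C\log N$ contributes $O(1)$ to the integral, and $|\ell_X|\le1$ there. On the remaining part, $|\ell_X|=O(\log N)$.

\emph{Step 3: the factors.}
Define
\[
G_X(\zeta)=\frac1{2\pi i}\int_{\Gamma_X}\frac{\ell_X(\eta)}{\eta-\zeta}\,d\eta .
\]
Write $z'=z(\eta)$ and $z=z(\zeta)$. By~\eqref{eq:diff},
\[
\frac{d\eta}{\eta-\zeta}=\frac{\eta+\zeta^{-1}}{2w(\eta)}\,\frac{dz'}{z'-z}.
\]
Since $|\eta|\le C|z'|$ and $|\zeta^{-1}|\le1+2|z'|+2|z'-z|$,
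\begin{equation}\label{eq:cauchy}
\Big|\frac{d\eta}{\eta-\zeta}\Big|\le C\Big(\frac1{|z'-z|}+\frac1{|z'|}\Big)|dz'| .
\end{equation}
The second term may be omitted when $|\zeta|\ge1$.

Let $\Lambda_X=e^{G_X}$ over $\re z<X$, and $\Lambda_X=-2\lambda e^{G_X}$ over $\re z>X$. By the Plemelj formula, $\Lambda_X$ is meromorphic on $\C\setminus\{0\}$. The function $\ell_X$ extends holomorphically, with exponential decay, over a thin strip about the line. Hence $\Lambda_X$ is unchanged by a small shift of the line in either direction. Together with~\eqref{eq:cauchy}, this shows that $\Lambda_X^{\pm1}$ are holomorphic and bounded over $\re z\le X$, and that $(\lambda/\Lambda_X)^{\pm1}$ are holomorphic and bounded over $\re z\ge X$. We take $\Lambda=\Lambda_{-1/2}$.

For $X=N+\frac12$, the zeros and poles of $\Lambda/\Lambda_X$ are those of $\lambda$ over $-\frac12<\re z<X$. These are the zeros and poles of $R_{Z_N}$. Both $\Lambda/\Lambda_X$ and $R_{Z_N}$ are bounded above and below near $\zeta=0$ and $\zeta=\infty$, so their ratio is constant. Letting $\zeta\to\infty$ with $z\to-\infty$ shows that the constant is $1$. Thus $R_{Z_N}/\Lambda=e^{-G_X}$ over $\re z<X$. By Step 2 and~\eqref{eq:cauchy}, $G_X=O(N^{-1}\log^2N)$ over $\re z\le N/2$.
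\end{proof}

\end{document}
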